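# Systems with large flexible server pools: Safe utilization and universality of "natural" load balancing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study many-server systems with several customer types and $J$ server pools under the *Longest-Queue Freest-Server* rule (LQFS-LB). Service rates depend on the type and the pool, and routing is confined to the tree of activities used by an optimal static plan. Stolyar and Yudovina showed that the balanced equilibrium of such a system can be locally unstable. We determine how bad the steady state can be on the fluid scale.

(a) If the utilization $\rho$ is below $1/J$, the probability of waiting is exponentially small in the system size, for every tree and all rates. (b) This threshold is asymptotically exact. For $J\ge 8$ and every $\rho>1/(J-5)$ there is a system with nonvanishing waiting times. Just above this utilization, one more pool suffices to make nearly all customers wait. (c) At any utilization, the rescaled loads of $d$ pools can approximate any prescribed differential equation in a $d$-dimensional cube, and any prescribed stationary law. All the systems in (b) and (c) are locally stable.

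## 1. Introduction

A call center or data center with several server pools must decide where to send each customer. An obvious rule is to choose the compatible pool with the smallest fraction of busy servers, and to let a freed server take a customer from the longest queue. This rule, LQFS-LB, belongs to the family studied by Gurvich and Whitt [7]. It needs no knowledge of arrival or service rates.

Stolyar and Yudovina [15] examined it in a very favorable setting. Routing is confined to the tree of activities used by an optimal static plan, under which every pool has utilization $\rho$. Thus no capacity can be lost on an inefficient activity. Even so, the equilibrium may be locally unstable, and the stationary distribution of the system of size $r$ may leave every $O(\sqrt r)$ neighborhood of it.

These results are local. They do not say whether customers of an underloaded system have to wait, or whether a locally stable system is safe. Stolyar [13] singles out *global* fluid stability, together with local stability, as the basis for steady-state diffusion approximations. Both properties were established for a priority policy in [13, 14]. For LQFS-LB, global stability was proved in [15] when service rates depend only on the pool.

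We ask the global question: at what utilization is LQFS-LB guaranteed not to make customers wait, and what can its dynamics look like?

The safe utilization turns out to be about $1/J$. Let $\rho_J$ be the largest number such that the probability of waiting vanishes, as $r\to\infty$, in every system with $J$ pools and $\rho<\rho_J$. Theorems 3.1 and 6.1 give
$$\frac1J\le\rho_J\le\frac1{J-5},\qquad J\ge8 .$$
The failure can be nearly total. For example, there is a system with 107 pools, at utilization below 1%, in which 99% of the customers wait for all large $r$.

The dynamics are essentially unrestricted. By Theorem 7.1, any Lipschitz vector field pointing into a cube is approximately realized by the loads of $d$ pools, on a set of states that carries the stationary distribution. All our examples are locally stable, so the eigenvalue test of [15] detects none of this behavior.

Least-load routing is asymptotically optimal when all holding times have the same exponential law (Alanyali and Hajek [1]). Zhang et al. [16] prove global convergence of a related rule when service rates do not depend on the customer type. Oscillating limits were found by Perry and Whitt [10], for a threshold control with inefficient sharing, and by Rybko, Shlosman and Vladimirov [11], for a closed network. The lower bounds of Azar, Broder and Karlin [3] for greedy assignment use adversarial inputs, whereas our inputs are stationary Poisson. Theorem 7.1 is in the spirit of the universality theorems of Smale [12] for competing species, of [6] for neural networks and of [2] for learning in games.

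Our proofs use exponential drift bounds as in Hajek [8], and the Freidlin–Wentzell idea [5] of comparing the costs of entering and leaving an attractor. The oscillator of Section 5 was suggested by the known behavior of third-order relay systems [9].

The paper is organized as follows. Section 2 defines the model, and Section 3 treats $\rho<1/J$. Section 4 introduces the fluid model and a device for selecting its steady state. Section 5 builds linear filters and a clock out of server pools. Sections 6 and 7 contain the queueing examples and the universality theorem.

## 2. Model

### 2.1. The model; equilibrium point

There are customer types $i\in\mathcal I$ and pools $j\in\mathcal J$, with $|\mathcal J|=J$. The allowed activities $(ij)$ form a tree on $\mathcal I\cup\mathcal J$. Let $\mathcal S(i)$ and $\mathcal C(j)$ be the sets of neighbors of $i$ and $j$.

In system $r\ge1$, type $i$ arrives as a Poisson process of rate $\lambda_ir$, and pool $j$ has $\lceil\beta_jr\rceil$ servers. Service on activity $(ij)$ is exponential with rate $\mu_{ij}$. There is no preemption or abandonment.

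We assume that, for some $\rho<1$ and strictly positive $\psi^*_{ij}$,
$$\sum_j\mu_{ij}\psi^*_{ij}=\lambda_i,\qquad \sum_i\psi^*_{ij}=\rho\beta_j .\tag{2.1}$$
On a tree there are positive numbers $\nu_i,\alpha_j$ with
$$\nu_i\mu_{ij}=\alpha_j/\beta_j\quad\text{for all activities }(ij).\tag{2.2}$$
They certify that $\psi^*$ is the unique static plan minimizing the largest utilization. So (2.1) is the complete resource pooling condition of [15], with every activity basic. Values at the equilibrium point $\psi^*$ are called *nominal*.

The system is *locally stable* if all eigenvalues of the matrix $A_u$ of [15, Section 3.2] have negative real part. Fluid limits started near $\psi^*$ then converge to it exponentially fast. By the definition of $A_u$, each eigenvalue $s$ admits $(z_{ij})\neq0$ and a scalar $\zeta$ with
$$\sum_j(s+\mu_{ij})z_{ij}=0\quad\forall i,\qquad \sum_iz_{ij}=\zeta\beta_j\quad\forall j.\tag{2.3}$$

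### 2.2. The LQFS-LB rule

Let $\Psi_{ij}$ be the number of customers in service on $(ij)$, and $Q_i$ the number of type $i$ customers waiting. The *load* of pool $j$ is $y_j=\sum_i\Psi_{ij}/(\beta_jr)$. The pool is full exactly when $y_j\ge1$.

An arriving customer enters a least loaded pool of $\mathcal S(i)$, or waits if all of them are full. A freed server in pool $j$ takes a customer from a longest nonempty queue in $\mathcal C(j)$. Ties are broken by any Markovian rule. In both cases:

**(R)** A type $i$ customer enters pool $j$ only if, at that instant, $j$ is a least loaded pool of $\mathcal S(i)$.

### 2.3. Basic notation

Probabilities refer to the steady state. We write $P_r$ for the fraction of customers who wait, and $W_r$ for the mean waiting time. An event is *negligible* if its probability is at most $e^{-cr}$, for some $c>0$ and all large $r$.

The *strength* $S_{ij}=\lambda_i/(\beta_j\mu_{ij})$ is the load that type $i$ would put on pool $j$ if it were all sent there.

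We write $\chi_\mu(t)=\mu e^{-\mu t}\mathbf 1_{\{t\ge0\}}$, $\delta_t$ for a unit mass, $*$ for convolution and $\|\cdot\|$ for total variation. Also $\langle z\rangle=\min(1,\max(0,z))$, coordinatewise. Vectors carry the maximum norm, and *u.o.c.* means uniformly on compact sets.

## 3. Stationary distributions. Vanishing waiting when $\rho<1/J$

**Theorem 3.1.** *Let $\rho<1/J$. For each $\varepsilon>0$ the event $\{\max_jy_j>J\rho+\varepsilon\}$ is negligible, and $P_r$ and $W_r$ are exponentially small in $r$.*

We first prove three lemmas, valid for every $\rho<1$.

**Lemma 3.2.** *There is a unique stationary distribution, and $\mathbb E\sum_iQ_i\le Cr\,\mathbb P\{\text{some pool is full}\}$.*

*Proof.* Put $Q^*_j=\max_{i\in\mathcal C(j)}Q_i$ and
$$V=\tfrac12\sum_i\nu_iQ_i^2+\sum_jQ_j^*\sum_i\nu_i\Psi_{ij}.$$
A type $i$ arrival increases $V$ by at most $\nu_iQ_i+Cr$.

Consider a type $k$ completion in pool $j$. If $Q_j^*=0$, then $V$ does not change. Otherwise the server takes a type $i$ with $Q_i=Q_j^*$, and the change is at most
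$$-\nu_iQ^*_j+Q_j^*(\nu_i-\nu_k)+C=-\nu_kQ_j^*+C.$$

By (2.1) and (2.2), $\sum_k\nu_k\mu_{kj}\Psi_{kj}\ge\alpha_jr$ in a full pool, and $\sum_i\lambda_i\nu_iQ_i\le\rho\sum_j\alpha_jQ_j^*$. If no pool is full, no transition changes $V$. Hence the drift of $V$ is at most
$$-(1-\rho)r\sum_j\alpha_jQ_j^*+Cr^2\mathbf 1_{\{\text{some pool is full}\}}.$$
The empty state is reachable from every state. Foster's criterion and its moment bound give the result. ∎

**Lemma 3.3.** *Let $\mathcal A\subseteq\mathcal C(j)$ and $M\ge0$ satisfy $M'=M+\sum_{i\in\mathcal A}S_{ij}<1$. Let $B=\{\sum_{i\notin\mathcal A}\Psi_{ij}>M\beta_jr\}$. For $\varepsilon>0$ and large $r$,*
$$\mathbb P\{y_j>M'+\varepsilon\}\le C\big(e^{-cr}+\mathbb P(B)\big).$$
*The constants depend only on $\varepsilon$, $M$, $\beta_j$ and $(\lambda_i,\mu_{ij})_{i\in\mathcal A}$.*

*Proof.* Assume $\mathcal A\neq\emptyset$ and $\varepsilon<1-M'$, and put $\delta=\varepsilon/(2|\mathcal A|)$. For $i\in\mathcal A$ let
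$$z_i=\Psi_{ij}/(\beta_jr)-S_{ij},\qquad d_i=z_i+Q_i/(\beta_jr).$$
Define $\phi$ by $\phi(0)=0$ and $\phi'(x)=\langle x/\delta\rangle$, and put $L=\sum_{\mathcal A}\phi(d_i)/\mu_{ij}$.

The variable $d_i$ increases only at type $i$ arrivals, and decreases at every completion on $(ij)$. These two kinds of jump give $L$ the first-order drift $-\sum\phi'(d_i)z_i$ at most. All other jumps can only decrease $L$.

If pool $j$ is not full, then $d_i=z_i$, and convexity gives $\sum\phi'(d_i)z_i\ge\sum\phi(d_i)$. If it is full and $B$ fails, then $\sum z_i>\varepsilon$. Since $\phi'(d_i)<1$ implies $z_i<\delta$, in this case $\sum\phi'(d_i)z_i\ge\varepsilon/2$.

Let $\varepsilon'=\varepsilon/(4\max_{\mathcal A}\mu_{ij})$, and let $f'(x)=\min(1,e^{\theta r(x-2\varepsilon')})$ with $\theta\le1$. By Taylor's formula, the drift of $f(L)$ is at most
$$f'(L)\Big(-\sum\phi'(d_i)z_i+C\theta+C/r\Big).$$
The bracket is always bounded above. For small $\theta$ and large $r$, it is below a negative constant on $\{L\ge\varepsilon'\}\setminus B$. The mean drift is zero, because $\mathbb EL<\infty$. Therefore
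$$\mathbb P\{L\ge2\varepsilon'\}\le C\big(e^{-\theta\varepsilon'r}+\mathbb P(B)\big).$$
Finally, outside $B$, the inequality $y_j>M'+\varepsilon$ implies $L\ge2\varepsilon'$. ∎

**Lemma 3.4.** *List some of the pools as $1,\dots,m$. Let $\mathcal A_k$ be the set of types served by $k$ and by no earlier pool, and put $M_k=\sum_{l\le k}\sum_{i\in\mathcal A_l}S_{il}$. If $M_m<1$, then $\{y_k>M_k+\varepsilon\}$ is negligible for all $k\le m$ and $\varepsilon>0$.*

*Proof.* The case $k=1$ is Lemma 3.3. For the induction step take $\varepsilon<1-M_m$. The event $E=\{\max_{l<k}y_l>M_{k-1}+\varepsilon/4\}$ is negligible. Put
$$O=\sum_{i\notin\mathcal A_k}\Psi_{ik},\qquad o=\lfloor(M_{k-1}+\varepsilon/2)\beta_kr\rfloor.$$
On $E^c\cap\{O\ge o\}$, the types counted in $O$ have no queue and are not routed to $k$. So the drift of $(O-o)^+$ is at most $-c\mathbf 1_{\{O>o\}}$ on $E^c$, and at most $Cr$ on $E$. It follows that $\{O>o\}$ is negligible. Apply Lemma 3.3 with $M=M_{k-1}+\varepsilon/2$. ∎

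*Proof of Theorem 3.1.* List all the pools so that $\alpha_1\ge\dots\ge\alpha_J$. For $i\in\mathcal A_k$, (2.1) and (2.2) give
$$S_{ik}=\frac{\lambda_i\nu_i}{\alpha_k}=\sum_{j\in\mathcal S(i)}\frac{\alpha_j}{\alpha_k}\frac{\psi^*_{ij}}{\beta_j}\le\sum_{j\in\mathcal S(i)}\frac{\psi^*_{ij}}{\beta_j}.$$
Summing over the types gives $M_J\le J\rho<1$, so Lemma 3.4 applies. The bound on $P_r$ follows because Poisson arrivals see time averages. The bound on $W_r$ follows from Lemma 3.2 and Little's law. ∎

## 4. Fluid model

### 4.1. Definition

In our examples each type is either *dedicated* to one pool, or is an *edge* $e$ joining two pools. The pools and edges form a tree.

At each end $j$ of each edge we prescribe a strength $S_{ej}$, a rate $\mu_{ej}$ and a positive nominal routing fraction $p_{ej}$. The two fractions of an edge sum to 1. Any such prescription can be realized: fix one pool size, and solve for the other sizes and the arrival rates by moving along the tree.

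A dedicated type, with service rate 1 unless stated otherwise, brings the nominal load of each pool up to $\rho$. Then (2.1) holds, provided that $\sum_eS_{ej}p_{ej}\le\rho$ for all $j$.

A *block* is a set $\mathcal K$ of pools. A *$\mathcal K$-trajectory* consists of measurable routing fractions $w_{ej}:\mathbb R\to[0,1]$, $j\in\mathcal K$, and the loads
$$y_j=\rho+\sum_{e\ni j}S_{ej}\,\chi_{\mu_{ej}}*(w_{ej}-p_{ej}).\tag{4.1}$$
For an edge with both ends $j,k$ in $\mathcal K$, we require almost everywhere that
$$w_{ej}+w_{ek}=1,\qquad w_{ej}=0\ \text{ when }y_j>y_k.\tag{4.2}$$
Routing on the boundary edges of $\mathcal K$ is unrestricted. The *state* $\psi(t)$ consists of the occupancies $\beta_jS_{ej}\chi_{\mu_{ej}}*w_{ej}$ and the dedicated occupancies, which are nominal.

Trajectories can be shifted, and concatenated at a common state. They form a compact set, under u.o.c. convergence of states and weak* convergence of routing fractions.

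Put $\rho_0=\min(\rho,1-\rho)/4$. A block is *light* if $\sum_eS_{ej}<\rho_0$ for each of its pools; then $|y_j-\rho|<\rho_0$. Multiplying all strengths in a block by a constant only rescales the deviations $y_j-\rho$. Multiplying all rates by a constant only rescales time. We therefore design blocks in convenient units and make them light afterwards.

### 4.2. Fluid model as a fluid limit

The *noise* of $\mathcal K$ consists of the compensated arrival processes of the types it serves and the compensated departure processes of its activities, all divided by $r$.

**(C)** Suppose that, along a sequence of sample paths with $r\to\infty$, the noise of $\mathcal K$ and the scaled queues of its types tend to zero u.o.c. on $\mathbb R$. Then a subsequence of the scaled occupancies in $\mathcal K$ converges u.o.c. to a $\mathcal K$-trajectory.

Indeed, the scaled entry processes of each type are monotone, and their sum tends to $\lambda_it$. So they have Lipschitz subsequential limits. The limiting occupancies are bounded solutions on $\mathbb R$ of $\dot\psi_{ej}=\lambda_ew_{ej}-\mu_{ej}\psi_{ej}$, which gives (4.1). Property (R) gives (4.2).

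By Lemma 3.2, the stationary processes $(\Psi/r,Q/r)$ on $\mathbb R$ are tight, with continuous limits. Each subsequential limit $(\psi,q)$ is called a *stationary fluid limit*.

Let $\mathcal K$ be light. By Lemma 3.3, $\{y_j>\rho+2\rho_0\}$ is negligible for $j\in\mathcal K$. A pool can become full only at an arrival in such a state. Hence the probability that a pool of $\mathcal K$ is full during a fixed time interval is negligible. By (C), every stationary fluid limit is almost surely a $\mathcal K$-trajectory on $\mathcal K$.

### 4.3. Noise pools; local stability and selection of the steady state

Let $\mathcal K$ be light. Suppose that some of its boundary edges, the *control edges*, have nominal fractions $1/2$ and end in leaves of the pool tree. These leaves are *noise pools*.

The size $\beta_n$ of a noise pool and the rate $\mu_{en}$ of its edge have no effect on $\mathcal K$-trajectories. We choose them last. The noise pools are *suitable* if first all $\beta_n$ are small enough, and then all $\mu_{en}$ are large enough. In particular, $S_{en}$ is then as small as we wish.

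**Lemma 4.1.** *A system with a noise pool $n$ is locally stable if $\mu_{en}$ is large enough, the pool sizes and other service rates being fixed.*

*Proof.* Let $j$ be the neighbor of $n$, and let $\operatorname{Re}s\ge0$. Define $a_j=1$, and $a_k/a_l=(s+\mu_{e'k})/(s+\mu_{e'l})$ along each edge $e'=kl$.

Multiply the second equation of (2.3) for pool $k$ by $a_k$, and sum over $k$. The first equation then gives $\zeta\sum_k\beta_ka_k=0$. If $\zeta=0$, eliminating leaves gives $z=0$. So an eigenvalue must satisfy $\sum_k\beta_ka_k=0$.

For $k\ne n$, the function $(s+\mu_{ej})a_k-s$ is bounded on the closed right half-plane and does not involve $\mu_{en}$. Thus
$$\operatorname{Re}\Big[(s+\mu_{ej})\sum_k\beta_ka_k\Big]\ge\beta_n\mu_{en}-C>0.\qquad∎$$

A *control* assigns to each control edge a step function with values in $\{0,1\}$ on a finite interval. A trajectory *obeys* it if these functions are the fractions routed into $\mathcal K$.

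**Lemma 4.2.** *Let $U$ be an open set and $D$ a compact set of states of a light block $\mathcal K$. Let $0<T_0<T$, and assume:*

*(i) every $\mathcal K$-trajectory with $\psi(0)\in\overline U$ visits $U$ during $[T_0,T]$;*

*(ii) for each $z\in D$ there is a control on some $[0,T_z]$ such that every $\mathcal K$-trajectory with $\psi(0)=z$ that obeys it visits $U$ during $[0,T_z]$.*

*Then, for suitable noise pools, every stationary fluid limit almost surely has the following property. If it visits $D$ at arbitrarily large times, it visits $\overline U$ in every closed interval of length $T$.*

*Proof. Step 1: Regular paths.* Call a sample path *regular at $t$* if, within distance $L$ of $\lfloor t\rfloor$, no pool of $\mathcal K$ is full and the noise of $\mathcal K$ oscillates by at most $\delta$.

By (C) and compactness of $D$, we can choose $L$, $\delta$, finitely many open sets $D_l$ covering $D$, and corresponding controls of duration at most $T'$, with the following properties. For large $r$ and a path regular at $t$:

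- A visit to $U$ at time $t$ is followed by one during $[t+T_0,t+T]$.
- A visit to $D_l$ at time $t$ is followed by a visit to $U$ during $[t,t+T']$, provided the noise pools *execute* control $l$ from time $t$.

To execute a control means to have load above $\rho+2\rho_0$ when its value is 1, and below $\rho-2\rho_0$ when its value is 0, except within $\delta$ of the start and of the switching times. If either property failed for all choices, (C) would give a trajectory contradicting (i) or (ii).

By Section 4.2 and Poisson concentration, irregularity during a fixed interval has probability $O(e^{-cr})$. The exponent $c$ depends only on $L$, $\delta$ and the parameters of $\mathcal K$. In particular, it does not depend on the noise pools.

*Step 2: The cost of a control.* Let $\beta=\sum_n\beta_n$ and take $S_{en}\le\rho_0/8$. Call the noise pools *ready* if in each of them the dedicated load is within $\rho_0/4$ of $\rho$ and the edge load is at most $\rho_0/4$. They are ready throughout any fixed interval with probability tending to 1.

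Until a noise pool is full, its dedicated type is an $M/M/\infty$ queue of size of order $\beta_nr$. Consider a piecewise linear load path in $[\rho-3\rho_0,\rho+3\rho_0]$, with slopes $O(1/\delta)$, that moves between the two extreme levels as the control requires. It is the fluid limit of this queue after a time-dependent change of its rates by bounded factors. The change has relative entropy $O(\beta_nr)$. So the original queue follows the path within $\rho_0/4$ with probability at least $e^{-C\beta_nr}$, where $C$ does not depend on $\beta_n$ or $\mu_{en}$.

The edge type is dominated by an independent $M/M/\infty$ queue, whose load stays below $\rho_0/2$ with probability tending to 1. Hence, from any ready state, a given control is executed with probability at least $\frac12e^{-C\beta r}$. Choose $\beta<c/C$.

*Step 3: Balance of entrances and exits.* Let $N[a,b]$ be the event that $U$ is not visited during $[a,b]$. Fix $m$ and put $m'=m+T'$. By stationarity and Step 1,
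$$\mathbb P(N[0,T])-\mathbb P(N[0,T+m'])=\mathbb P(N[0,T])-\mathbb P(N[-m',T])=O(e^{-cr}).$$
Let $\tau$ be the first time $t\ge T$ at which the state is in $\bigcup D_l$ and the noise pools are ready. The strong Markov property and Steps 1 and 2 give
$$\tfrac12e^{-C\beta r}\,\mathbb P(N[0,T],\ \tau\le T+m)=O(e^{-cr}).$$
So the last probability tends to zero. A stationary fluid limit therefore has probability zero of avoiding $\overline U$ on $[0,T]$ and visiting $D$ on $[T,T+m]$. Take the union over integers $m$ and rational time shifts. ∎

## 5. Building blocks: Filters and a clock

### 5.1. Linear filters

For $a,b>0$ put $\pi_{a,b}=\frac ba\delta_0+(1-\frac ba)\chi_b$. Thus $\pi_{a,b}*u=(1+a^{-1}\frac d{dt})(\chi_b*u)$.

**Lemma 5.1.** *Fix the strengths and rates at a pool $j$. Let $e=jk$ be an edge with nominal fractions $1/2$, and let $k$ have exactly one other edge $e'$. At $k$, give $e$ rate $a$ and strength $S$, and give $e'$ rate $b$ and strength $cS$, where $c(1+2b/a)\le1/4$. For large $S$, every $\{j,k\}$-trajectory satisfies*
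$$y_k\equiv y_j,\qquad w_{ej}-\tfrac12=c\,\pi_{a,b}*(w_{e'k}-p_{e'k})+O(1/S),$$
*with a uniform error bound.*

*Proof.* By (4.1), $y_j$ and $\dot y_j$ are bounded independently of $S$. So $z=y_k-y_j$ satisfies
$$(z+\dot z/a)/S=c\,\pi_{a,b}*(w_{e'k}-p_{e'k})-(w_{ej}-\tfrac12)+O(1/S).$$
The first term on the right is at most $1/4$ in absolute value. By (4.2), $w_{ej}-\frac12=\frac12\operatorname{sign}z$ when $z\ne0$. Hence $\frac d{dt}|z|\le-a|z|$. As $z$ is bounded on $\mathbb R$, it vanishes. ∎

A *leg* is a path of such pools, starting at a *hub* and ending with a boundary edge, its *input*.

**Lemma 5.2.** *Consider finitely many kernels*
$$h_l=\chi_{b_l}*\delta_{\tau_l}*(K_l\delta_0+g_l),\qquad\tau_l\ge0,\quad g_l\in L^1(\mathbb R_+),\quad K_l>\|g_l\|.$$
*For every $\varepsilon>0$ there is a hub, with one leg for each $l$, such that on every trajectory all these pools have the same load $y$ and*
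$$\Big|y-\rho-\sum_lh_l*u_l\Big|\le\varepsilon.$$
*Here $u_l$ is the fraction of input $l$ routed into its leg, minus the nominal fraction. The nominal fractions of the inputs are arbitrary.*

*Proof.* Let $\mathcal P$ be the norm closure of the positive multiples of finite convolution products of the measures $\pi_{a,b}$. It is closed under convolution.

We have $\frac ab\pi_{a,b}=\delta_0+(a-b)e^{-bt}$. So $\mathcal P$ contains the convolution exponential
$$\exp_*(se^{-bt})=\lim_n(\delta_0+se^{-bt}/n)^{*n}$$
for every real $s$. The functions $e^{-bt}$ span a dense subspace of $L^1(\mathbb R_+)$, so $\exp_*(f)\in\mathcal P$ for every $f\in L^1(\mathbb R_+)$. The logarithmic series then shows that $K_l\delta_0+g_l\in\mathcal P$.

Also $\chi_b=\lim_{a\to\infty}\pi_{a,b}\in\mathcal P$, and $\chi_b*\chi_{n/\tau}^{*n}\to\chi_b*\delta_\tau$ in $L^1$. Therefore $h_l$ is an $L^1$ limit of kernels $C\chi_{b_l}*\pi_{a_1,b'_1}*\dots*\pi_{a_m,b'_m}$ with $C>0$.

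To realize such a kernel, choose admissible constants $c_1,\dots,c_m$ in Lemma 5.1. Give the first edge rate $b_l$ and strength $C/\prod c_k$ at the hub. Having done this for every leg, apply Lemma 5.1 repeatedly from the hub outward, taking each $S$ large enough. ∎

### 5.2. The clock

Let $p$ be small, and put
$$\eta=p^{7/4},\qquad K=\log(1/p),\qquad\ell=\sqrt{6p}.$$
The *clock* is a block of four pools: a hub $H$, a leg of two pools, and a pool $G$ at the far end of the input edge.

- Both pools of the leg use Lemma 5.1 with $a=p^{-3}$, $b=1$, $c=1/12$ and error $O(p^3)$. At $H$, the first edge has rate $p$ and strength $144/p$.
- $H$ has one more edge, the *outlet*, with rate $p$, strength $p^3$ and any nominal fraction.
- At $G$, the input edge has rate 1, strength $p^3$ and nominal fraction $p$. There is also a control edge, with rate $p^{-2}$ and strength $\eta$, leading to a noise pool.

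Write $v=y_H-\rho$ and $\xi=y_G-\rho$, so that $|\xi|\le\eta$. Let $w$ be the fraction of the input routed to $G$, and let $x_1=\chi_1*w$ and $x_2=\chi_1*x_1$. Then $x_1,x_2\in[0,1]$, and Lemma 5.1 gives
$$\dot x_1=w-x_1,\qquad\dot x_2=x_1-x_2,\qquad\dot v=p-x_2-pv+O(p^3).\tag{5.1}$$
Here $w=1$ when $v>\xi$, and $w=0$ when $v<\xi$. In particular $|v|\le2/p$.

Let $U_0=\{v<-Kp\}$. The clock is *running* if it visits $\overline{U_0}$ in every closed interval of length $10/p^2$.

**Lemma 5.3.** *The following hold for small $p$, with $o(1)$ terms uniform over trajectories as $p\to0$.*

*(i) If $v(0)\le-Kp$, there are times $0<t_1<t_2<\cdots$, with $t_1\le8/p^2$, such that for each $n$:*

- *$v(t_n)=-\eta$ and $t_{n+1}-t_n=(1+o(1))\ell/p$;*
- *within $[t_n,t_n+3\sqrt p]$, the sets $\{v>\eta\}$ and $\{v\ge-\eta\}$ both have measure $(1+o(1))\ell$;*
- *$v<-\eta$ on $[t_n+3\sqrt p,t_{n+1})$, and $U_0$ is visited at time $t_n+3\sqrt p+1$;*
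- *$\dot v=(1+o(1))p$ on the second half of $[t_n,t_{n+1}]$.*

*(ii) In any system containing a light copy of the clock with a suitable noise pool, the clock is almost surely running in every stationary fluid limit.*

*Proof.* We use the inequality
$$x_2(t+s)\ge(x_2(t)+sx_1(t))e^{-s},\tag{5.2}$$
which is an equality while $w=0$.

*Step 1: Recovery.* Let $t_1$ be the first time that $v=-\eta$. Before then, $w=0$ and $\dot v\ge p/2-x_2$, so $t_1\le8/p^2$. We claim that $x_1+x_2=o(p)$ at $t_1$. This is clear if $t_1\ge p^{-1/2}$.

Otherwise, integrating $\frac d{dt}(e^{pt}v)$ gives
$$Kp+\int_0^{t_1}x_2\le3pt_1+2\eta.$$
Hence $t_1\ge K/4$ and $x_1(0)+x_2(0)\le6pt_1$. At time $t_1$ this yields $x_1+x_2\le6pt_1(1+t_1)e^{-t_1}=o(p)$.

*Step 2: The pulse.* Suppose that $v=-\eta$ and $x_1+x_2=o(p)$ at $t_n$. Rescale by
$$t=t_n+\sqrt p\,s,\qquad v=p^{3/2}V,\qquad x_2=pX_2,\qquad x_1=\sqrt p\,X_1.$$
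Since $\eta=o(p^{3/2})$, every limit as $p\to0$ starts from zero and satisfies
$$X_1'=w,\qquad X_2'=X_1,\qquad V'=1-X_2,$$
with $w=1$ when $V>0$ and $w=0$ when $V<0$.

Thus $V=s-s^3/6$ until $s=\sqrt6$, and $V$ is negative and decreasing afterwards. This gives the stated measures. At $s=3$ it also gives $x_1=(1+o(1))\ell$, $2p\le x_2\le5p$ and $-2p^{3/2}\le v\le-p^{3/2}$.

*Step 3: The ramp.* Measure time from $t_n+3\sqrt p$. While $w=0$, (5.2) gives $x_2\ge2p$ on $[0,1]$, so $v$ decreases there. While $w=0$ and $t\le2\ell/p$, (5.1) gives
$$v(t)=pt-\ell\big(1-(1+t)e^{-t}\big)+o(\ell).$$
So $v(1)<-\ell/5<-Kp$, and $v$ first returns to $-\eta$ at time $(1+o(1))\ell/p$. On the second half of this cycle, $x_1$, $x_2$ and $pv$ are all $o(p)$. Step 2 now applies again, which proves (i).

*Step 4: Starting the clock.* Part (i) verifies Lemma 4.2(i) for $U_0$. Let $D$ be the set of trajectory states with $|v|\le\eta/8$, and use the control 0 on $[0,4]$. Then $\xi<-\eta/4$ on $[2p^2,4]$.

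Suppose that $v\ge-Kp$ on $[0,4]$. By (5.1), $\int_0^4x_2\le2Kp$. By (5.2), $\int_t^{t+3}x_2\ge0.8\,(x_1+x_2)(t)$. Hence $x_1+x_2\le2.5Kp$ and $\dot v\ge-3Kp$ on $[0,1]$.

It follows that $v>-\eta/4$ until time $p^{3/4}/(24K)$, and that $w=1$ from time $2p^2$ until then. This makes $x_1\ge p^{3/4}/(48K)>2.5Kp$, a contradiction. So Lemma 4.2(ii) holds.

*Step 5: Visits to $D$.* In a stationary fluid limit, the load of a suitable noise pool is within $p^3$ of $\rho$, in the present units. By (4.2), the control edge's contribution to $\xi$ moves towards zero whenever it exceeds $2p^3$ in absolute value. So $|\xi|\le3p^3<\eta/8$.

If $v>\eta/8$ from some time on, then $x_2\to1$ and eventually $\dot v\le-1/2$. If $v<-\eta/8$ from some time on, then $x_2\to0$ and eventually $\dot v\ge p/2$. Both are impossible. Thus $D$ is visited at arbitrarily large times, and Lemma 4.2 gives (ii). ∎

**Remark 5.4.** Omitting the outlet gives, for every $\rho<1$, a locally stable system with five pools whose stationary distributions do not concentrate at the equilibrium. Its diffusion limit [15, Theorem 6.1] is an ergodic Ornstein–Uhlenbeck process, yet the interchange of limits fails.

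## 6. Queueing at low utilization: Examples

**Theorem 6.1.** *Let $n\ge3$.*

*(i) For every $\rho\in(1/n,1)$ there is a locally stable system with $n+5$ pools in which $\liminf_rP_r>0$ and $\liminf_rW_r>0$.*

*(ii) For every $\rho\in(1/n,1/(n-1))$ and $\varepsilon>0$ there is a locally stable system with $n+6$ pools in which $\liminf_rP_r\ge1-\varepsilon$.*

*In both cases the pools form a path.*

The mechanism is as follows. A pool fills with slow customers while its own fast customers are diverted to the next pool. Once the next pool has caught up, the fast customers return on top of the slow ones. Each pool thus adds almost $\rho$ to the peak load.

### 6.1. A chain driven by the clock

Scale the strengths of a clock by a small $\kappa$, so that it is light and $c=\rho-\kappa\ell/4$ satisfies $nc>1$. Slow it down by a large factor $\Lambda$. By Lemma 5.3 there are $\Delta,s>0$, independent of $\Lambda$, such that every running trajectory has a shift with
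$$y_H<c\ \text{ on }[-\Lambda\Delta,0),\qquad y_H(t)\ge c+st/\Lambda\ \text{ on }[0,\Lambda\Delta].\tag{6.1}$$

Attach pools $1,\dots,n$. The outlet $e_0$ joins $H$ to pool 1, and $e_k$ joins $k$ to $k+1$. Let $w_k$ be the fraction of $e_k$ routed to $k+1$. The load of pool $k$ is $y_k=b_k+a_k$, where $b_k$ is due to $e_{k-1}$ and $a_k$ to $e_k$:
$$\dot b_k=R_kw_{k-1}-\sigma b_k,\qquad\dot a_k=f\,\big(c(1-w_k)-a_k\big).$$
In pool $n$, the type $e_n$ is dedicated and $a_n\equiv c$. The other pools of the chain have no dedicated type.

Choose $\delta\le c/4$ with $n(c-2\delta)>1$, and put
$$\theta=\delta^2/12,\qquad R_k=\theta^k\ \ (k\ge2),\qquad\sigma=\theta^{n+1},\qquad\tau=\frac{cs}{8\Lambda},\qquad R_1=\frac2\tau+\sigma.$$
The nominal fractions are given by $w_n^*=0$ and $R_kw^*_{k-1}/\sigma=\rho-c(1-w_k^*)$. Thus $w_0^*,\dots,w^*_{n-1}\in(0,1)$, and (2.1) holds.

**Lemma 6.2.** *If $\Lambda$ and then $f$ are large enough, the clock and chain have no trajectory on which the clock is running and all loads stay at most 1.*

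*Proof.* Fix $\Lambda$ large, as required below. Suppose that such trajectories exist for a sequence $f\to\infty$, shifted to satisfy (6.1).

*Step 1: Eliminating the fast types.* Define $\hat y_n=y_n$ and, recursively,
$$\hat a_k=c\,\langle(\hat y_{k+1}-b_k)/c\rangle,\qquad\hat y_k=b_k+\hat a_k.$$
These functions have a Lipschitz constant $L$ independent of $f$.

Suppose that $|y_{k+1}-\hat y_{k+1}|\le L/f$. If $a_k>\hat a_k+L/f$, then $y_k>y_{k+1}$, so $\dot a_k=-fa_k\le-f(a_k-\hat a_k)$. The symmetric statement holds if $a_k<\hat a_k-L/f$. Boundedness on $\mathbb R$ gives $|a_k-\hat a_k|\le L/f$. By induction this holds for all $k$.

A subsequential limit therefore satisfies the equations for $b_k$, the routing rule on $e_0$, and
$$w_k=\langle(b_k+c-y_{k+1})/c\rangle,\qquad y_k=\max\{b_k,\min(b_k+c,y_{k+1})\},\qquad1\le k<n.$$
In particular, $c\le y_k\le b_k+c$ for all $k$, and
$$w_k\le b_k/c,\qquad y_k\le\max(b_k,\,b_{k+1}+c),\qquad 1\le k<n.\tag{6.2}$$

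*Step 2: Reset.* On $[-\Lambda\Delta,0)$ we have $y_H<y_1$, so $w_0=0$. Also $\dot b_{k+1}\le R_{k+1}b_k/c-\sigma b_{k+1}$. Hence
$$b_k(0)\le\varepsilon_\Lambda:=Ce^{-\sigma\Lambda\Delta/2}\quad\text{for all }k,$$
with $C$ independent of $\Lambda$.

*Step 3: Trigger.* For $t\ge0$, (6.2) gives $b_2\le\varepsilon_\Lambda+t$ and $b_3\le\varepsilon_\Lambda+(\varepsilon_\Lambda t+t^2)/c$. If $\Lambda$ is large, then on $[\tau/2,\tau]$,
$$y_2\le\max(b_2,b_3+c)<c+st/\Lambda\le y_H.$$
Since $y_1\le\max(b_1,y_2)$, on this interval $w_0=1$ and $\dot b_1\ge2/\tau$ whenever $b_1\le c$. Thus
$$b_1(\tau)\ge c,\qquad b_k(\tau)\le\varepsilon_\Lambda+\tau\le\delta/2\quad(k\ge2).$$

*Step 4: Cascade.* Measure time from $\tau$. Put
$$T_1=0,\qquad T_k=T_{k-1}+\frac3{\delta R_k},\qquad B_k=k(c-2\delta).$$
Then $T_k\le6/(\delta\theta^k)$. So $b_{k+1}\le\delta$ on $[0,T_k]$, and no $b_k$ decreases by more than $\sigma T_n\le\delta/2$ within $[0,T_n]$.

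We claim that $b_k\ge B_k$ on $[T_k,T_n]$ for $k<n$. This holds for $k=1$; assume it for $k$. On $[T_k,T_{k+1}]$,
$$y_{k+1}\le B_{k+1}+\delta\ \Longrightarrow\ w_k\ge\delta\ \Longrightarrow\ \dot b_{k+1}\ge\delta R_{k+1}/2.$$
The last inequality cannot hold throughout that interval, since $b_{k+1}\le1$. So $y_{k+1}>B_{k+1}+\delta$ at some time in it.

If $k+1<n$, then $b_{k+2}+c\le c+\delta\le B_{k+1}+\delta$ at that time, and (6.2) gives $b_{k+1}>B_{k+1}+\delta$. This proves the claim for $k+1$. If $k+1=n$, we obtain $y_n>B_n>1$, a contradiction. ∎

### 6.2. Proof of Theorem 6.1

(i) Take the chain of Lemma 6.2 and a suitable noise pool. There are $n+5$ pools, and Lemma 4.1 gives local stability.

In any stationary fluid limit the clock is running, by Lemma 5.3. A path with $q\equiv0$ would, by (C), be a trajectory excluded by Lemma 6.2. By stationarity and continuity, every stationary fluid limit therefore has $\mathbb P\{q(0)\ne0\}>0$.

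Consequently $\liminf\mathbb P\{Q\neq0\}>0$ and $\liminf\mathbb E\sum_iQ_i/r>0$. A customer who finds its own queue nonempty must wait, which gives the claim for $P_r$. Little's law gives the claim for $W_r$.

(ii) Let $e_n$ also be served, at rate $\sigma'\le1$, by a new pool of size $\beta$. Increase its arrival rate by $\sigma'\beta\rho/2$. Give the new pool a dedicated type $d$, with service rate $\mu$ and nominal load $\rho/2$. Then (2.1) still holds. We choose $\beta$, $\mu$, $\sigma'$ and the noise pool in this order, so that Lemmas 4.1 and 5.3 apply. All statements below concern stationary fluid limits.

*Step 1: Type $e_n$ queues regularly.* Since $(n-1)\rho<1$, Lemma 3.4 applies to the list $H,1,\dots,n-2$ if $\kappa$ was chosen small. So only $e_{n-1}$, $e_n$ and $d$ can have queues.

We claim that there are $T,\varepsilon_0>0$ such that, for all small $\beta$ and all $\mu,\sigma'$, the queue $q_{e_n}$ reaches $\varepsilon_0$ in every interval of length $T$.

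Otherwise there is a sequence of paths with $\beta\to0$ and $q_{e_n}\to0$ u.o.c. Over a fixed interval, the new pool admits only $O(\beta)$ of type $e_n$. Pool $n$ admits none of that type while $q_{e_{n-1}}>q_{e_n}$. As $q_{e_{n-1}}$ is uniformly Lipschitz, it must also tend to zero u.o.c. The argument for (C) then gives a limit trajectory excluded by Lemma 6.2.

Fix such a $\beta<\varepsilon_0/4$. Queues grow no faster than arrivals. So, for some fixed $\tau'>0$, every interval of length $T+\tau'$ contains an interval of length $\tau'$ on which $q_{e_n}\ge\varepsilon_0/2$. Choose $\mu$ so large that $e^{-\mu\tau'}\le\rho/4$ and type $d$ makes up a fraction at least $1-\varepsilon/2$ of all arrivals.

*Step 2: Type $d$ is crowded out.* Let $a$ and $b$ be the loads of $d$ and $e_n$ in the new pool. The amount $X=q_d+\beta a$ satisfies $\dot X=\beta\mu(\rho/2-a)$. Choose $\delta'\in(0,\rho/4]$ with $\beta\mu\delta'(T+\tau')<\varepsilon_0/4$.

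Suppose that $q_d(t_0)=0$. We claim that $b\ge1-\rho/2+\delta'$ at some time in $[t_0,t_0+T+\tau']$. If not, then $\dot X\le\beta\mu\delta'$ whenever $q_d>0$, because the pool is then full. Hence $q_d<\varepsilon_0/2$ throughout. On the subinterval from Step 1, the pool is full and admits only type $e_n$. At its end $a\le\rho/4$, so $b\ge1-\rho/4$, a contradiction.

After that time, $b\ge1-\rho/2+\delta'/2$ for a duration $\delta'/(2\sigma')$. Meanwhile $\dot X\ge\beta\mu\delta'/2$, so $q_d>0$ after a delay of at most $2/(\mu\delta')$.

Put $T'=T+\tau'+2/(\mu\delta')$. We have shown that the zeros of $q_d$ have measure at most $T'$ in any interval of length $\delta'/(2\sigma')$. By stationarity,
$$\mathbb P\{q_d(0)=0\}\le2T'\sigma'/\delta'.$$
This is at most $\varepsilon/2$ for small $\sigma'$, and (ii) follows. ∎

## 7. Universality of the fluid dynamics

Let $F:[0,1]^d\to\mathbb R^d$ be Lipschitz and point strictly inward: $F_k>0$ on $\{x_k=0\}$, and $F_k<0$ on $\{x_k=1\}$. Let $\varphi_t$ be its forward flow. An *attractor* is a compact forward invariant set that uniformly attracts one of its neighborhoods.

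**Theorem 7.1.** *Let $\rho\in(0,1)$ and $\varepsilon,T>0$. There are a locally stable system with utilization $\rho$, rescaled loads $x_k=(y_k-\bar y_k)/\kappa$ of $d$ of its pools, and a compact set $\Omega$ of fluid states, with the following properties.*

*(i) The set $\Omega$ is forward invariant, and $x(\Omega)\supseteq[0,1]^d$. Every fluid limit starting in $\Omega$ with $x(0)\in[\varepsilon,1-\varepsilon]^d$ keeps $x$ in the cube and satisfies*
$$|x(t+s)-\varphi_s(x(t))|\le\varepsilon\qquad\text{for all }t\ge0,\ 0\le s\le T.\tag{7.1}$$

*(ii) Almost surely, every stationary fluid limit lies in $\Omega$, keeps $x$ in the cube and satisfies (7.1).*

*(iii) If $F$ has an attractor $A\subset(0,1)^d$ with dense basin, the system can be chosen so that, in addition, every stationary fluid limit almost surely keeps $x$ within $\varepsilon$ of $A$.*

### 7.1. Construction and averaging

We use a hub with legs $0,1,\dots,d$. The input of leg 0 is the outlet of a clock. The input of leg $k\ge1$ leads to *state pool* $k$, which also has a control edge to its own noise pool. Let $\mathcal K_0$ be the block formed by the clock, the hub and the legs. Let $u_k\in[-1,1]$ be twice the fraction of the control edge routed to state pool $k$, minus 1.

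In each clock period, the hub load first sweeps past the loads of the state pools and so reads them. The legs return these readings to the hub after a delay. The resulting waveform decides how many customers each state pool receives.

**Lemma 7.2.** *Given $\gamma\in(0,1]$ and small $\varepsilon_1>0$, this system can be made light and given the following property. Consider a $\mathcal K_0$-trajectory whose clock is in $\overline{U_0}$ at some time $t\le0$. Let the state pools evolve with it by the fluid equations from time 0, starting from any state allowed by (4.1), with arbitrary $u_k$. For $0\le s\le t$ put*
$$E_k=x_k(t)-x_k(s)-\int_s^t\big(F_k(\langle x\rangle)+\gamma u_k\big).$$
*Then*
$$\begin{aligned}E_k&\le\varepsilon_1(1+t-s)&&\text{if }x_k\ge0\text{ on }[s,t],\\ E_k&\ge-\varepsilon_1(1+t-s)&&\text{if }x_k\le1\text{ on }[s,t].\end{aligned}$$
*Moreover, the clock visits $U_0$ in every unit interval after time 0, and the allowed values of $x(0)$ cover the cube.*

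*Proof.* We work in a fast time in which the clock period is close to 10. Let $\theta_k=y_k-\rho$ for state pool $k$.

*Step 1: The averaged field.* Cybenko's theorem [4] implies that linear combinations of the functions $\langle a\cdot z+b\rangle$ are dense in the continuous functions on a cube. Since $-\langle z\rangle=\langle1-z\rangle-1$, there are finite sums
$$\tilde F_k(z)=\sum_{m\ge1}c_{km}\langle a_{km}\cdot z+b_{km}\rangle-c_{k0},\qquad c_{km}>0,$$
within $\varepsilon_1/4$ of $F_k(\langle z\rangle)$ on $[-d,d]^d$. As $\tilde F_k$ takes both signs, $0<c_{k0}<\sum_{m\ge1}c_{km}$.

Put $\Gamma=\sum_k\sum_{m\ge1}c_{km}$. Partition $[4,5]$ into intervals $I_{km}$ of length $c_{km}/\Gamma$, say $N$ of them, and let $I_k=\bigcup_mI_{km}$. On $I_{km}$, let $a(t)$ be $a_{km}$ plus the $k$th unit vector, and let $b(t)$ decrease linearly from $b_{km}$ to $b_{km}-1$.

Let $C_0\ge1$ bound $|a(t)\cdot z+b(t)|$ for $z\in[-d,d]^d$. Define
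$$\Theta_k=3kC_0,\qquad x_k=\theta_k-\Theta_k,\qquad Z_k=\sum_{l=1}^d\langle\theta_k-\Theta_l\rangle-(k-1).$$
Then $Z\in[-d,d]^d$ and $\langle Z\rangle=\langle x\rangle$. Also $Z_k\le x_k$ if $x_k\ge0$, and $Z_k\ge x_k$ if $x_k\le1$.

Choose $\sigma>0$ with $\sigma(\Theta_d+1)\le\min(\varepsilon_1/4,\Gamma)$, and set
$$V(t,x)=\Theta_k+b(t)+a(t)\cdot Z\quad(t\in I_k),\qquad10p_k=\sum_{l>k}|I_l|+\frac{c_{k0}}\Gamma,$$
$$\Phi_k(x)=\Gamma\Big(\big|\{t\in[4,5]:V(t,x)>\theta_k\}\big|-10p_k\Big)-\sigma\theta_k.$$
The part of this time set lying in $I_k$ has measure
$$\Gamma^{-1}\sum_{m\ge1}c_{km}\langle a_{km}\cdot Z+b_{km}+Z_k-x_k\rangle.$$
If $x_k\ge0$, the set misses every $I_l$ with $l<k$. If $x_k\le1$, it contains every $I_l$ with $l>k$. Consequently,
$$\begin{aligned}\Phi_k(x)&\le F_k(\langle x\rangle)+\varepsilon_1/2&&\text{if }x_k\ge0,\\ \Phi_k(x)&\ge F_k(\langle x\rangle)-\varepsilon_1/2&&\text{if }x_k\le1.\end{aligned}\tag{7.2}$$

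*Step 2: The network.* Take a clock with small parameter $p$, and rescale its time so that $\ell/p$ becomes 10. Put $\delta=p^3$.

At state pool $k$, give both edges the rate $\delta\sigma$. The input edge has strength $10\Gamma/\sigma$ and nominal fraction $p_k$ there. The control edge has strength $2\gamma/\sigma$. With $w_k$ the fraction of input $k$ routed to the state pool,
$$\dot\theta_k=\delta\big(10\Gamma(w_k-p_k)+\gamma u_k-\sigma\theta_k\big),\qquad|\theta_k|\le C_1:=(10\Gamma+1)/\sigma.\tag{7.3}$$
The allowed range of $\theta_k$ includes $[\Theta_k,\Theta_k+1]$.

Choose $\tau>0$ with $d\tau<1$ and $\Gamma(N+1)d\tau\le\varepsilon_1/4$. Call $[1,1+d\tau]$ the *reading window* and $[4,5]$ the *writing window*. For $l\ge1$ put
$$g_l(t)=\tau^{-1}a_l(t+1)\mathbf 1_{[3,4]}(t),\qquad m_l=K_l\delta_2+g_l,\qquad K_l>\|g_l\|,$$
and let $B=C_1+\sum_{l\ge1}\|m_l\|+2$.

Define $g_0$ to be zero outside the two windows. On the reading window, let $g_0-B$ sweep linearly through the intervals $[\Theta_l,\Theta_l+1]$, each in time $\tau$. On $I_k$, let
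$$g_0(t)-B=\Theta_k+b(t)+\sum_l(d-l+1)a_l(t).$$
Put $m_0=K_0\delta_0+g_0$, with $K_0>\|g_0\|$.

Apply Lemma 5.2, with error $p$, to the kernels
$$h_0=(10p)^{-1}\chi_{1/p}*m_0,\qquad h_l=\chi_{1/p}*m_l\quad(l\ge1).$$
Let $w_0$ be the fraction of the outlet routed into leg 0. Choose its nominal value $p_0$ so that $p_0\int h_0=B+\sum_{l\ge1}p_l\int h_l$. Then $0<p_0=O(p)$. The deviation $Y$ of the hub load satisfies
$$Y=-B+h_0*w_0-\sum_{l\ge1}h_l*w_l+O(p).\tag{7.4}$$
For $k\ge1$, we have $w_k=1$ when $Y>\theta_k$, and $w_k=0$ when $Y<\theta_k$.

Scale down the strengths of the hub, legs and state pools together, until the hub deviation is at most $\eta$ in clock units. Then $w_0=1$ when $v>\eta$, and $w_0=0$ when $v<-\eta$. Finally, scale everything to be light.

*Step 3: One period.* Consider any sequence of trajectories with $p\to0$. Center each at a pulse time $t_n$ of Lemma 5.3 that is preceded by at least three pulses after time 0. By (7.3), we may assume that $x$ converges to a constant on $[-10,10]$.

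By Lemma 5.3, $\chi_{1/p}*w_0/(10p)$ has mass tending to 1 near each of $-10$, $0$ and $10$. It tends to zero locally uniformly on the rest of $[-15,15]$. So $h_0*w_0$ converges almost everywhere on $[-10,10]$ to the periodic extension of $g_0$. We treat three sets of times in turn.

*Outside the windows* and their translates, (7.4) gives $\limsup Y<-C_1$ almost everywhere. So each $w_k$, $k\ge1$, tends to zero in $L^1$ there.

*On the reading window*, $h_l*w_l\to0$ in $L^1$ for $l\ge1$, because $m_l$ is supported in $[2,4]$. Hence $Y$ converges in measure to the sweep. The integral of $w_l$ over this window tends to $\tau(d-l+1-Z_l)$.

*On the writing window*, $h_l*w_l$ depends in the limit only on $w_l$ over $[0,3]$. The atom of $m_l$ contributes nothing. If $t\in I_{km}$ is farther than $d\tau$ from the left end of $I_{km}$, then $g_l$ contributes $a_l(t)(d-l+1-Z_l)$. So $Y\to V(\cdot,x)$ in measure, outside a set of length at most $Nd\tau$.

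The function $V(\cdot,x)$ is piecewise linear with nonzero slopes, so its level sets are null. It follows, uniformly over trajectories and periods, that
$$\Big|\int_{t_n}^{t_{n+1}}w_k-\big|\{t\in[4,5]:V(t,x(t_n))>\theta_k(t_n)\}\big|\Big|\le(N+1)d\tau+o(1).$$

*Step 4: Summation.* By (7.3), the increment of $x_k$ over one period differs from
$$\delta\int_{t_n}^{t_{n+1}}\big(\Phi_k(x(t_n))+\gamma u_k(t)\big)\,dt$$
by at most $10\delta(\varepsilon_1/4+o(1))$. Within a period, $x$ varies by $O(\delta)$. The initial transient and the incomplete periods last $O(p^{-2})$, so they contribute $O(p)$.

Multiply all rates by $1/\delta$, sum over periods and use (7.2). For small $p$, the assertions follow. ∎

### 7.2. Proof of Theorem 7.1

Choose $a\in(0,\min(\varepsilon,1/4))$ and $\gamma_0\in(0,1]$ so that $F_k\le-3\gamma_0$ when $x_k\ge1-a$, and $F_k\ge3\gamma_0$ when $x_k\le a$. Apply Lemma 7.2 with $\gamma\le\gamma_0$ and $\varepsilon_1\le\min(\gamma_0,a/2)$. On any interval $[s,t]$ where $x_k\ge1-a$,
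$$x_k(t)\le x_k(s)+a/2-\gamma_0(t-s).$$
The symmetric bound holds where $x_k\le a$.

Thus every path enters $X=[a/2,1-a/2]^d$ in bounded time and eventually stays there, uniformly over initial states. A path starting in $X$ never leaves the cube. Inside the cube both bounds of Lemma 7.2 hold, and Gronwall's inequality gives (7.1) for small $\gamma$ and $\varepsilon_1$.

Let $\Omega$ consist of the states with no queues, whose $\mathcal K_0$ part lies on a trajectory with a running clock, and whose other parts are any allowed by (4.1). This set is compact. A fluid limit starting in it never fills a pool, so it extends that $\mathcal K_0$-trajectory. By Lemma 5.3(i), the clock keeps running. This proves (i).

For suitable noise pools, Lemma 5.3(ii) and stationarity give (ii). Increasing one rate $\mu_{en}$ gives local stability, by Lemma 4.1.

For (iii), choose a small open neighborhood $\mathcal N$ of $A$ whose closure is attracted uniformly and has its forward orbit within $\varepsilon/2$ of $A$. Take $a$ small enough that $\overline{\mathcal N}\subset X$. For some $T_1\ge1$ and all small $\gamma,\varepsilon_1$, paths from $\overline{\mathcal N}$ stay within $\varepsilon$ of $A$ on $[0,T_1+1]$ and lie in $\mathcal N$ on $[T_1,T_1+1]$. Fix such a $\gamma$.

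Let $\mathcal K$ consist of all pools except the noise pools, and put
$$U=\{\text{clock in }U_0,\ x\in\mathcal N\}.$$
Then Lemma 4.2(i) holds. Let $D$ be the set of trajectory states with the clock in $\overline{U_0}$ and $x\in X$.

From $z\in X$, the equation $\dot x=F(x)+\gamma u$, $|u|\le1$, can reach at time 1 every point near $\varphi_1(z)$: follow $\varphi_t(z)+th$ with $h$ small. One of these points lies in the basin, and from there $u=0$ leads into $\mathcal N$. Step functions with values $\pm1$ are weak* dense among these controls, so one of them also leads into $\mathcal N$.

By compactness, finitely many such controls serve all $z\in X$, with a common margin. By Gronwall's inequality they also work for the paths of Lemma 7.2, if $\varepsilon_1$ is small. After a further time $T_1+1$, under any control, $U$ has been visited. So Lemma 4.2(ii) holds.

By (ii), stationary fluid limits visit $D$ at arbitrarily large times. For suitable noise pools they therefore visit $\overline U$ in every interval of length $T_1+1$. Hence they stay within $\varepsilon$ of $A$. ∎

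**Corollary 7.3.** *Let $\pi$ be a probability measure on $[0,1]^d$, let $\rho\in(0,1)$ and let $\varepsilon>0$. There is a locally stable system with utilization $\rho$ in which every weak limit of the stationary law of $d$ rescaled pool loads is within $\varepsilon$ of $\pi$, in the bounded Lipschitz metric.*

*Proof.* Choose a smooth $2\pi$-periodic curve in $(0,1)^d$ whose occupation measure is within $\varepsilon/2$ of $\pi$. Add two coordinates $u\in[-\frac12,\frac12]^2$, and consider
$$\dot u=\Lambda\big(\tfrac1{16}-u_1^2-u_2^2\big)u+(-u_2,u_1),\qquad\dot x=\Lambda\big(g(u)-x\big).$$
Here $g$ is Lipschitz, takes values in $(0,1)^d$, and traces the chosen curve on the circle of radius $1/4$.

For large $\Lambda$ the field points inward. It has an attracting periodic orbit with basin $\{u\ne0\}$, and the $x$ component of this orbit is uniformly close to the curve. Apply Theorem 7.1(ii) and (iii) with $T=2\pi$ and a sufficiently small error. A stationary fluid limit is then close to a time shift of this orbit on $[0,2\pi]$. Averaging over that interval gives the result. ∎

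**Remark 7.4.** The examples are worst-case constructions. Their rates and pool sizes differ by many orders of magnitude, and we give no estimate of how large $r$ must be. Theorem 7.1 is an approximation on time windows of prescribed length, not a conjugacy. The exact value of $\rho_J$ in $[1/J,1/(J-5)]$ remains open.
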